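# The Ardonne–Kedem–Stone character formula, directly from the Weyl–Kac formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardonne, Kedem and Stone expressed the character of every integrable highest-weight $\widehat{\mathfrak{sl}}_{r+1}$-module as a finite combination of fermionic sums. The coefficients are entries of an inverse matrix of generalized Kostka polynomials. We give a short proof that uses only the Weyl and Weyl–Kac formulas and three textbook $q$-series identities. A one-variable lemma settles the case of infinite level, and diagonalizing one triangular matrix then gives every finite level. The proof applies unchanged in types $D$ and $E$.

## 1. The theorem

Let $\mathfrak g$ be a simple Lie algebra of type $A$, $D$ or $E$ and rank $r$. It has roots $\Phi$, simple roots $\alpha_i$, fundamental weights $\omega_i$, highest root $\theta$, and Weyl group $W$ with simple reflections $s_i$. Normalize the form by $(\alpha_i,\alpha_i)=2$. Let $P\supset Q$ be the weight and root lattices, $P_+$ the dominant weights, and $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. Write $\lambda\le\mu$ if $\mu-\lambda\in Q_+$. Let $\chi_\lambda$ be the irreducible character of $\mathfrak g$ with highest weight $\lambda$.

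Fix $k\ge1$ and put $P_k=\{\lambda\in P_+:(\lambda,\theta)\le k\}$. For $\lambda\in P_k$, let $V_\lambda$ be the irreducible $\widehat{\mathfrak g}$-module of highest weight $\lambda+k\Lambda_0$. In $\operatorname{ch}V_\lambda$ we set $q=e^{-\delta}$, and the highest-weight vector contributes $e^\lambda$.

Let $(z)_n=\prod_{j=0}^{n-1}(1-q^jz)$. For $\beta=\sum b_i\alpha_i$, put $1/(q)_\beta=\prod_i1/(q)_{b_i}$ if $\beta\ge0$, and $1/(q)_\beta=0$ otherwise.

Throughout, $\nu=(\nu_1,\nu_2,\dots)$ is an eventually zero sequence in $P$. It is *$i$-decreasing* if $(\nu_1,\alpha_i)\ge(\nu_2,\alpha_i)\ge\cdots$, and *decreasing* if this holds for every $i$. A *chain* is an eventually zero sequence $\boldsymbol\beta=(\beta_1\ge\beta_2\ge\cdots)$ in $Q$. We write $|\nu|$ and $|\boldsymbol\beta|$ for the sums of these sequences. Put
$$
E_\nu(\boldsymbol\beta)=\sum_a\Big(\tfrac12(\beta_a,\beta_a)-(\nu_a,\beta_a)\Big),\qquad \pi_a=\sum_{b\le a}(\nu_b-\beta_b),
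$$
$$
m_a^i=(\beta_a-\beta_{a+1},\omega_i),\qquad p_a^i=(\pi_a,\alpha_i),\qquad B_\nu(\boldsymbol\beta)=\prod_{a,i}\frac{(q^{p_a^i+1})_{m_a^i}}{(q)_{m_a^i}} .
$$
The chain is *admissible* if all the *vacancy numbers* $p_a^i$ are nonnegative. In that case $B_\nu(\boldsymbol\beta)$ is a product of Gaussian binomials. The generalized Kostka polynomial is
$$
K_{\lambda,\nu}(q)=\sum_{\substack{\boldsymbol\beta\text{ admissible}\\ |\nu|-|\boldsymbol\beta|=\lambda}}q^{E_0(\boldsymbol\beta)}B_\nu(\boldsymbol\beta). \tag{1}
$$
If $\nu_a=0$ for $a>k$, the fermionic sum of level $k$ is
$$
F_\nu=\frac1{(q)_\infty^r}\sum_{\boldsymbol\beta\in Q^k}w_\nu(\boldsymbol\beta),\qquad
w_\nu(\boldsymbol\beta)=\frac{q^{E_\nu(\boldsymbol\beta)}\,e^{|\nu|-|\boldsymbol\beta|}}{\prod_{a<k}(q)_{\beta_a-\beta_{a+1}}}. \tag{2}
$$
Here $\beta_k$ ranges over all of $Q$.

For $\mu\in P_k$, define $\nu[\mu]$ by $\nu[\mu]_a=\sum_{i:\,(\mu,\alpha_i)\ge a}\omega_i$. This sequence is decreasing and has sum $\mu$. Any decreasing $\nu$ with $|\nu|\in P_k$ has $\nu_a=0$ for $a>k$.

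**Theorem 1.**

(a) *If $\nu$ is decreasing and $|\nu|\in P_k$, then*
$$
F_\nu=\sum_{\lambda\in P_k}K_{\lambda,\nu}(q^{-1})\operatorname{ch}V_\lambda .
$$

(b) *The matrix $\mathbb K(q)=(K_{\lambda,\nu[\mu]}(q))_{\lambda,\mu\in P_k}$ is unitriangular, and for every $\lambda\in P_k$,*
$$
\operatorname{ch}V_\lambda=\sum_{\mu\in P_k,\ \mu\le\lambda}\big(\mathbb K^{-1}(q^{-1})\big)_{\mu,\lambda}\,F_{\nu[\mu]} .
$$

For $\mathfrak g=\mathfrak{sl}_{r+1}$, part (b) is the main theorem of Ardonne, Kedem and Stone [AKS, Theorem 6.3]. Section 6 matches the notation.

Part (b) follows at once from (a). By (1), $K_{\lambda,\nu}=0$ unless $\lambda\le|\nu|$, and $K_{|\nu|,\nu}=1$. So $\mathbb K$ is unitriangular and (a) can be inverted.

### Previous work

Fermionic formulas for special highest weights are due to Lepowsky and Primc [LP], Feigin and Stoyanovsky [FS], and Georgiev [G]. See also [HKKOTY, BKP].

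For arbitrary highest weights, the only proof of the formula that I know is that of [AKS], also presented in [AKS2]. It realizes the duals of principal subspaces, coinvariants and fusion products as spaces of rational functions, and it computes a filtration on each. It also draws on Primc's description of integrable modules, Georgiev's characters, the decomposition of affine fusion products, and the Kirillov–Schilling–Shimozono theorem [KSS].

Several steps below have precedents. We prove each of them here.

- The recursion (6), and the idea of expanding fermionic sums in its solutions, come from Feigin, Feigin, Jimbo, Miwa and Mukhin [FFJMM1, FFJMM2]. Such expansions are proved in [FFJMM2, FJM] using Whittaker vectors for quantum groups. In rank one the mechanism is Andrews' Bailey chain [A2].
- Lemma 3(a) is due to Mozgovoy [M] when $\nu=(\nu_1,0,\dots)$. He obtains the Weyl symmetry of the sums from the cohomology of quiver varieties. The case $\nu=0$ of Proposition 5 is Hua's formula [H] for a Dynkin quiver.
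- Lemma 4 is the graded "$M=N$" identity, conjectured in [HKOTY, HKOTT]. Di Francesco and Kedem [DK1, DK2] proved it using $Q$-systems and quantum cluster algebras. We keep their idea of treating the vacancy numbers from the last one downwards.
- The recursion (9) is a rank-one form of the difference operators of [DK3].

### What is new

The contribution is the proof, which rests on three observations.

1. Summing over one simple root at a time reduces the Weyl symmetry to the fact that a one-variable polynomial is palindromic.
2. The identity $M=N$ follows from this symmetry. Each group of unwanted terms is, up to a factor, a coefficient of another fermionic sum at a weight on a reflecting wall.
3. The passage from infinite level to level $k$ is the duality between the left and right eigenvectors of a triangular matrix. It produces the Weyl–Kac sum term by term.

No principal subspaces, fusion products, crystals, quantum groups or previously known fermionic character formulas are used. The separate results of [AKS] that interpret (1) and (2) through fusion products are neither needed nor reproved.

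## 2. Preliminaries

A bar denotes the substitution $q\mapsto q^{-1}$, applied to each coefficient of a series over $\mathbb Q(q)$. We use three classical facts; see [A1, Chapters 2 and 3].

Euler's expansions read $(qx)_\infty=\sum_n x^n/\overline{(q)_n}$ and $1/(x)_\infty=\sum_nx^n/(q)_n$. They give
$$
(qx)_\infty\,\overline{(qx)_\infty}=\frac1{1-x}\qquad\text{in }\mathbb Q(q)[[x]]. \tag{3}
$$
The finite $q$-binomial theorem reads
$$
\frac{(q^{p+1})_m}{(q)_m}=\sum_{m'+m''=m}\frac{q^{pm''}}{(q)_{m'}\,\overline{(q)_{m''}}}\qquad(p\in\mathbb Z). \tag{4}
$$
Sorting partitions with parts at most $n$ by their Durfee square, with $x$ counting parts, gives the following identity and its limit:
$$
\sum_{j=0}^n\frac{q^{j^2}x^j}{(q)_{n-j}(q)_j(qx)_j}=\frac1{(q)_n(qx)_n},\qquad
\sum_{j\ge0}\frac{q^{j^2}x^j}{(q)_j(qx)_j}=\frac1{(qx)_\infty}. \tag{5}
$$

Until Section 5 we work in the ring $\mathcal R$ of series $\sum_\mu c_\mu e^\mu$, with $c_\mu\in\mathbb Q(q)$, supported in finitely many sets $\mu_0-Q_+$. Such a series is *$s_i$-invariant* if $c_{s_i\mu}=c_\mu$ for all $\mu$. The $s_i$-invariant series form a subring stable under the bar. Define two sums over all chains:
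$$
S_\nu=\sum_{\boldsymbol\beta}\frac{q^{E_\nu(\boldsymbol\beta)}e^{|\nu|-|\boldsymbol\beta|}}{\prod_{a\ge1}(q)_{\beta_a-\beta_{a+1}}},\qquad
N_\nu=\sum_{\boldsymbol\beta}q^{E_\nu(\boldsymbol\beta)}B_\nu(\boldsymbol\beta)\,e^{|\nu|-|\boldsymbol\beta|}.
$$
The series $S_\nu$ is the infinite-level analogue of $F_\nu$.

For $\beta\in Q$, put $d_\beta=q^{(\beta,\beta)/2}e^{-\beta}$. Define rational functions $J_\beta$ by $J_0=1$, $J_\beta=0$ for $\beta\notin Q_+$, and
$$
J_\beta=\sum_\gamma\frac{d_\gamma J_\gamma}{(q)_{\beta-\gamma}},\qquad\text{that is,}\qquad
(1-d_\beta)J_\beta=\sum_{0\le\gamma<\beta}\frac{d_\gamma J_\gamma}{(q)_{\beta-\gamma}}. \tag{6}
$$
By induction, $J_\beta\prod_{0<\gamma\le\beta}(1-d_\gamma)$ is a polynomial in the $e^{-\alpha_i}$ over $\mathbb Q(q)$. In $\mathcal R$, $J_\beta$ equals the sum over chains
$$
\sum_{\boldsymbol\gamma}\frac1{(q)_{\beta-\gamma_1}}\prod_{a\ge1}\frac{d_{\gamma_a}}{(q)_{\gamma_a-\gamma_{a+1}}},
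$$
because this sum satisfies the same recursion and initial conditions. Hence, for any $k\ge1$ such that $\nu_a=0$ for $a>k$,
$$
S_\nu=\sum_{\boldsymbol\beta\in Q^k}w_\nu(\boldsymbol\beta)\,J_{\beta_k}. \tag{7}
$$

## 3. Rank one

For a partition $\kappa$, define the following sum over partitions $b$:
$$
g_\kappa(x)=(qx)_\infty\sum_b\frac{q^{\sum_ab_a(b_a-\kappa_a)}\,x^{|b|}}{\prod_{a\ge1}(q)_{b_a-b_{a+1}}}.
$$

**Lemma 2.** *The series $g_\kappa$ is a polynomial in $x$, and $x^{|\kappa|}g_\kappa(1/x)=g_\kappa(x)$.*

*Proof.* For $\mathfrak{sl}_2$ with $x=e^{-\alpha}$, comparing (5) with (6) gives $J_{n\alpha}=1/\big((q)_n(qx)_n\big)$. So if $\kappa$ has at most $\ell$ parts, where $\ell\ge1$, then (7) becomes
$$
g_\kappa(x)=\sum_{b_1\ge\dots\ge b_\ell\ge0}u_\kappa(b;x)\frac{(q^{b_\ell+1}x)_\infty}{(q)_{b_\ell}},\qquad
u_\kappa(b;x)=\frac{q^{\sum_a b_a(b_a-\kappa_a)}x^{|b|}}{\prod_{a<\ell}(q)_{b_a-b_{a+1}}}. \tag{8}
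$$
Taking $\ell=1$ and using (5) gives $g_\emptyset=1$.

Let a superscript $+$ mean adding $1$ to each of the first $\ell$ entries. Every nonempty partition has the form $\kappa^+$, with $\ell$ its length. By induction it therefore suffices to pass from $\kappa$ to $\kappa^+$. Put $n=|\kappa|$. From the definition of $u$,
$$
u_\kappa(b;x/q)=u_{\kappa^+}(b;x),\qquad u_{\kappa^+}(b^+;x)=q^{-n}x^\ell\,u_\kappa(b;qx).
$$
Since $(1-q^{b_\ell}x)-(1-x)=x(1-q^{b_\ell})$, formula (8) yields
$$
g_\kappa(x/q)-(1-x)g_{\kappa^+}(x)
=x\sum_{b:\ b_\ell\ge1}u_{\kappa^+}(b;x)\frac{(q^{b_\ell+1}x)_\infty}{(q)_{b_\ell-1}}
=q^{-n}x^{\ell+1}g_\kappa(qx). \tag{9}
$$
Put $f(x)=g_\kappa(x/q)$. By the induction hypothesis, $f$ is a polynomial of degree at most $n$, and (9) says
$$
g_{\kappa^+}(x)=\frac{f(x)-x^{n+\ell+1}f(1/x)}{1-x}.
$$
The numerator vanishes at $x=1$, so this is a polynomial. Substituting $1/x$ for $x$ gives $x^{n+\ell}g_{\kappa^+}(1/x)=g_{\kappa^+}(x)$. ∎

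## 4. Infinite level

For $c\in\{0,1,\dots,\infty\}^r$, let $S_\nu^c$ and $N_\nu^c$ be the sums $S_\nu$ and $N_\nu$ restricted to chains with $m_a^j=0$ whenever $a>c_j$.

**Lemma 3.**

(a) *For all $\nu$ and $c$, we have $N_\nu^c=S_\nu^c\,\overline{S_0^c}$.*

*Suppose now that $c_i=\infty$ and that $\nu$ is $i$-decreasing.*

(b) *The series $(qe^{-\alpha_i})_\infty S_\nu^c$ is $s_i$-invariant.*

(c) *If $(\lambda,\alpha_i)=-1$, the coefficient of $e^\lambda$ in $N_\nu^c$ is zero.*

*Proof.* (a) Expand every factor of $B_\nu(\boldsymbol\beta)$ by (4). This splits $\boldsymbol\beta$ in all ways as a sum of two chains $\boldsymbol\beta'+\boldsymbol\beta''$, both obeying the restriction $c$. Summation by parts gives $\sum_{a,j}p_a^j\,(m'')_a^j=\sum_a(\nu_a-\beta_a,\beta_a'')$. The total exponent of $q$ is therefore
$$
E_\nu(\boldsymbol\beta)+\sum_a(\nu_a-\beta_a,\beta''_a)=E_\nu(\boldsymbol\beta')-E_0(\boldsymbol\beta''),
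$$
and the sum factors as claimed.

(b) Write $\beta_a=\gamma_a+b_a\alpha_i$, where the chain $\boldsymbol\gamma$ does not involve $\alpha_i$ and $b$ is an arbitrary partition. Put $\kappa_a=(\nu_a-\gamma_a,\alpha_i)$. Then $\kappa$ is a partition, because $\nu$ is $i$-decreasing and $(\alpha_j,\alpha_i)\le0$ for $j\ne i$. Also
$$
E_\nu(\boldsymbol\beta)=E_\nu(\boldsymbol\gamma)+\sum_ab_a(b_a-\kappa_a).
$$
For fixed $\boldsymbol\gamma$, the sum over $b$ thus contributes to $(qe^{-\alpha_i})_\infty S^c_\nu$ a scalar multiple of $e^\mu g_\kappa(e^{-\alpha_i})$, where $\mu=|\nu|-|\boldsymbol\gamma|$. Since $(\mu,\alpha_i)=|\kappa|$, this is $s_i$-invariant by Lemma 2.

(c) By (a), (b) and (3), $N_\nu^c=(1-e^{-\alpha_i})Y$ with $Y$ an $s_i$-invariant series. The coefficient of $e^\lambda$ is $Y_\lambda-Y_{\lambda+\alpha_i}$. It vanishes because $\lambda+\alpha_i=s_i\lambda$. ∎

**Lemma 4.** *If $\nu$ is decreasing and $\lambda\in P_+$, the coefficient of $e^\lambda$ in $N_\nu$ is $K_{\lambda,\nu}(q^{-1})$.*

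*Proof.* The bar multiplies $(q^{p+1})_m/(q)_m$ by $q^{-pm}$. Summation by parts gives $-E_0(\boldsymbol\beta)-\sum p_a^jm_a^j=E_\nu(\boldsymbol\beta)$. So the admissible chains contribute exactly $K_{\lambda,\nu}(q^{-1})$. We show that the remaining chains with $|\nu|-|\boldsymbol\beta|=\lambda$ contribute zero.

For such a chain,
$$
\pi_a=\lambda-\sum_{b>a}(\nu_b-\beta_b),
$$
which is dominant for large $a$. Let $t$ be the last index for which $\pi_t$ is not dominant. The weights $\pi_t,\pi_{t+1},\dots$ depend only on the tail $(\beta_{t+1},\beta_{t+2},\dots)$. Group the chains by $t$ and this tail. Each group then consists of *all* chains with the given tail and with $|\nu|-|\boldsymbol\beta|=\lambda$.

Fix a group and choose $i$ with $p_t^i<0$. Put $h=-1-p_t^i\ge0$ and $\gamma=\beta_{t+1}$, and define
$$
\tilde\nu=(\nu_1-\gamma,\dots,\nu_t-\gamma,\ h\omega_i,\ 0,\dots),\qquad
\tilde{\boldsymbol\beta}=(\beta_1-\gamma,\dots,\beta_t-\gamma,\ 0,\dots),\qquad
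\tilde\lambda=\pi_t+h\omega_i .
$$
Then $(\tilde\lambda,\alpha_i)=-1$. The sequence $\tilde\nu$ is $i$-decreasing, because $\nu$ is and because $p_{t+1}^i\ge0$ gives
$$
(\nu_t-\gamma,\alpha_i)\ \ge\ (\nu_{t+1}-\beta_{t+1},\alpha_i)\ =\ p_{t+1}^i-p_t^i\ >\ h .
$$

The map $\boldsymbol\beta\mapsto\tilde{\boldsymbol\beta}$ is a bijection from the group onto the chains with $\tilde\beta_{t+1}=0$ and $|\tilde\nu|-|\tilde{\boldsymbol\beta}|=\tilde\lambda$. For $a\le t$ it preserves $\nu_a-\beta_a$, $m_a^j$ and $p_a^j$. The factors of $B_\nu(\boldsymbol\beta)$ with $a>t$ are constant on the group. So is $E_\nu(\boldsymbol\beta)-E_{\tilde\nu}(\tilde{\boldsymbol\beta})$, since
$$
2E_\nu(\boldsymbol\beta)=\sum_a\big((\nu_a-\beta_a,\nu_a-\beta_a)-(\nu_a,\nu_a)\big).
$$
The group therefore contributes a multiple of
$$
\sum_{\tilde\beta_{t+1}=0,\ \ |\tilde\nu|-|\tilde{\boldsymbol\beta}|=\tilde\lambda}q^{E_{\tilde\nu}(\tilde{\boldsymbol\beta})}B_{\tilde\nu}(\tilde{\boldsymbol\beta}). \tag{10}
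$$

Take $c_i=\infty$ and $c_j=t$ for $j\ne i$. The coefficient of $e^{\tilde\lambda}$ in $N^c_{\tilde\nu}$ consists of (10) and the terms having $\tilde m_a^i>0$ for some $a>t$. In such a term, the largest such $a$ has $\tilde p_a^i=(\tilde\lambda,\alpha_i)=-1$. The term then contains the factor $(q^0)_{\tilde m_a^i}=0$. So (10) is the whole coefficient, which is zero by Lemma 3(c). ∎

**Proposition 5.** *For decreasing $\nu$, the series $X_\nu=S_\nu\prod_{\alpha>0}(qe^{-\alpha})_\infty$ is the finite sum*
$$
X_\nu=\sum_{\lambda\in P_+}K_{\lambda,\nu}(q^{-1})\,\chi_\lambda .
$$
*In particular, $X_0=1$.*

*Proof.* The reflection $s_i$ permutes the positive roots other than $\alpha_i$. So Lemma 3(b) shows that $X_\nu$ is $W$-invariant. Its support lies in $|\nu|-Q_+$, which contains only finitely many dominant weights. Hence $X_\nu$ is a finite sum $\sum c_\lambda\chi_\lambda$ over dominant $\lambda\le|\nu|$.

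For $\nu=0$ only $\lambda=0$ occurs, and the constant term gives $X_0=1$. Lemma 3(a) and (3) now yield
$$
N_\nu=X_\nu\prod_{\alpha>0}(1-e^{-\alpha}).
$$
By Weyl's character formula, $c_\lambda$ is the coefficient of $e^\lambda$ in $N_\nu$. Lemma 4 evaluates it. ∎

## 5. Level $k$

We now work in the field $\mathcal L=\mathbb Q(e^{\omega_1},\dots,e^{\omega_r})((q))$, which contains $F_\nu$ and $\operatorname{ch}V_\lambda$. Let $v$ denote the order of vanishing in $q$. A sum whose terms have $v\to\infty$ converges and may be rearranged freely.

For $\xi\in Q$, define two automorphisms of the rational functions in $q$ and the $e^\mu$, both fixing $q$:
$$
\tau_\xi e^\mu=q^{-(\mu,\xi)}e^\mu,\qquad \sigma_\xi e^\mu=\tau_\xi e^{-\mu}.
$$
Write $\boldsymbol\beta+\xi=(\beta_1+\xi,\dots,\beta_k+\xi)$. Expanding the quadratic forms gives
$$
\tau_\xi d_\gamma=\frac{d_{\xi+\gamma}}{d_\xi},\qquad \sigma_\xi d_\gamma=\frac{d_{\xi-\gamma}}{d_\xi},\qquad w_\nu(\boldsymbol\beta+\xi)=d_\xi^{\,k}\,\tau_\xi w_\nu(\boldsymbol\beta). \tag{11}
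$$

### The Weyl–Kac formula

By the anti-invariance of the denominator, the Weyl–Kac formula [K, §§10.2, 10.4] for highest weight $\Lambda$ can be written as
$$
\sum_{w\in\widehat W}\frac{e^{w\Lambda}}{\prod_{\hat\alpha>0}(1-e^{-w\hat\alpha})^{\operatorname{mult}\hat\alpha}}.
$$
Write $w=t_{-\xi}u$ with $\xi\in Q$ and $u\in W$. By [K, (6.5.2)], the translation $t_{-\xi}$ sends $e^{\mu+k\Lambda_0}$ to $e^{k\Lambda_0}d_\xi^k\,\tau_\xi e^\mu$, and it acts as $\tau_\xi$ at level zero. Summing over $u$ by Weyl's formula gives, in $\mathcal L$,
$$
(q)_\infty^r\operatorname{ch}V_\lambda=\sum_{\xi\in Q}\frac{d_\xi^{\,k}\,\tau_\xi\chi_\lambda}{\prod_{\alpha\in\Phi}(q\,\tau_\xi e^\alpha)_\infty}. \tag{12}
$$
We will prove the same formula for $(q)_\infty^rF_\nu$, with $X_\nu$ in place of $\chi_\lambda$.

### Moving Proposition 5 into $\mathcal L$

**Lemma 6.** *Let $\phi$ be $\tau_\xi$ or $\sigma_\xi$.*

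(a) *For all $\beta$, we have $v(\phi J_\beta)\ge0$ and $v(\phi(d_\beta J_\beta))\ge0$.*

(b) *If $\nu$ is decreasing and $\nu_a=0$ for $a>k$, then in $\mathcal L$,*
$$
\sum_{\boldsymbol\beta\in Q^k}\phi\big(w_\nu(\boldsymbol\beta)J_{\beta_k}\big)=\frac{\phi X_\nu}{\prod_{\alpha>0}(q\,\phi e^{-\alpha})_\infty}.
$$

*Proof.* (a) If $z=q^ne^\mu$ with $n\in\mathbb Z$ and $\mu\ne0$, then both $1/(1-z)$ and $z/(1-z)$ have $v\ge0$. Take $z=\phi d_\beta$ and use induction in (6).

(b) The sum converges by (a), because the form is positive definite. The map $\sigma_\xi$ is $\tau_{-\xi}$ followed by the continuous automorphism $e^\mu\mapsto e^{-\mu}$ of $\mathcal L$. So we may assume $\phi=\tau_\xi$. Then the identity holds in $\mathcal R$, by (7) and Proposition 5.

It remains to compare the expansions in $\mathcal R$ and $\mathcal L$. Apart from elements of $\mathbb Q(q)$, the denominators on the left are products of the binomials $1-\phi d_\gamma$ with $\gamma>0$, each occurring at most once in a given term. Those on the right are $1-q^j\phi e^{-\alpha}$ with $j\ge1$. All these binomials have the form $1-q^ne^{-\gamma}$ with $\gamma>0$, and only finitely many have $n\le0$.

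Multiply both sides by those finitely many binomials and by $e^{-|\nu|}$. Put $x_i=e^{-\alpha_i}$. Every term on the left, and the right side, now lies in $\mathbb Q[x_1,\dots,x_r]((q))$. This is a subring of both $\mathcal L$ and $\mathbb Q((q))[[x_1,\dots,x_r]]$, and the sum converges in it $q$-adically. By the identity in $\mathcal R$, the two sides have the same coefficient of each monomial in the $x_i$. Hence they are equal. ∎

### Proof of Theorem 1(a)

Consider the following matrices, with rows and columns indexed by $Q$:
$$
T_{\beta\gamma}=\frac{d_\gamma}{(q)_{\beta-\gamma}},\qquad R_{\beta\xi}=\tau_\xi J_{\beta-\xi},\qquad L_{\xi\gamma}=\sigma_\xi(d_{\xi-\gamma}J_{\xi-\gamma}),\qquad D=\operatorname{diag}(d_\xi).
$$
An entry vanishes unless its row index is $\ge$ its column index. Intervals in $Q$ are finite, so products of these matrices involve only finite sums. Both $R$ and $L$ are unitriangular, hence invertible. By (6) and (11),
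$$
(TR)_{\beta\xi}=d_\xi\,\tau_\xi\sum_\gamma\frac{d_{\gamma-\xi}J_{\gamma-\xi}}{(q)_{\beta-\gamma}}=d_\xi R_{\beta\xi},
$$
$$
(LT)_{\xi\gamma}=d_\gamma\,\sigma_\xi\sum_\beta\frac{d_{\xi-\beta}J_{\xi-\beta}}{(q)_{\beta-\gamma}}=d_\gamma\,\sigma_\xi J_{\xi-\gamma}=d_\xi L_{\xi\gamma}.
$$
Thus $DLR=LTR=LRD$. The $d_\xi$ are distinct, so $LR$ is diagonal, and therefore $LR=1$. Hence $RL=1$, and
$$
(q)_\infty^rF_\nu=\sum_{\boldsymbol\beta\in Q^k}\ \sum_{\gamma\in Q}\ \sum_{\xi\in Q}w_\nu(\boldsymbol\beta)\,R_{\beta_k\xi}\,L_{\xi\gamma}. \tag{13}
$$

We check that this sum may be rearranged. By Lemma 6(a) and (11), each of $R_{\beta\xi}$, $(d_\beta/d_\xi)R_{\beta\xi}$, $L_{\xi\gamma}$ and $(d_\xi/d_\gamma)L_{\xi\gamma}$ has $v\ge0$. So
$$
v(R_{\beta\xi}L_{\xi\gamma})\ \ge\ \max\{v(d_\beta),v(d_\xi),v(d_\gamma)\}-v(d_\beta)\ \ge\ 0 .
$$
An upper bound on the order of a term of (13) therefore bounds $E_\nu(\boldsymbol\beta)$. This leaves finitely many $\boldsymbol\beta$, and for each of them finitely many $\xi$ and $\gamma$.

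Now fix $\xi$ and sum over $\boldsymbol\beta$ and $\gamma$ first. Shifting $\boldsymbol\beta$ by $\xi$ and using (11) and Lemma 6(b) gives
$$
\sum_{\boldsymbol\beta}w_\nu(\boldsymbol\beta)R_{\beta_k\xi}=\frac{d_\xi^{\,k}\,\tau_\xi X_\nu}{\prod_{\alpha>0}(q\,\tau_\xi e^{-\alpha})_\infty}.
$$
Lemma 6(b) with $k=1$, $\nu=0$ and $\phi=\sigma_\xi$ gives
$$
\sum_\gamma L_{\xi\gamma}=\frac1{\prod_{\alpha>0}(q\,\tau_\xi e^{\alpha})_\infty}.
$$
Therefore
$$
(q)_\infty^rF_\nu=\sum_{\xi\in Q}\frac{d_\xi^{\,k}\,\tau_\xi X_\nu}{\prod_{\alpha\in\Phi}(q\,\tau_\xi e^\alpha)_\infty}.
$$
Insert $X_\nu=\sum_\lambda K_{\lambda,\nu}(q^{-1})\chi_\lambda$ from Proposition 5. Every $\lambda$ that occurs satisfies $\lambda\le|\nu|$. Since $\theta$ is dominant, $(\lambda,\theta)\le(|\nu|,\theta)\le k$, so $\lambda\in P_k$. Comparison with (12) proves part (a), and with it Theorem 1. ∎

## 6. Matching the notation of [AKS]

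**The sums.** In [AKS], $\boldsymbol\mu$ is a list of weights in which $a\omega_i$ occurs $n_a^i$ times. It corresponds to the decreasing sequence $\nu_a=\sum_i\sum_{b\ge a}n_b^i\omega_i$. In particular, the list $(l_1\omega_1,\dots,l_r\omega_r)$ corresponds to $\nu[\sum_i l_i\omega_i]$. Likewise $\beta_a=\sum_i\sum_{b\ge a}m_b^i\alpha_i$. With $C$ the Cartan matrix and $A_{ab}=\min(a,b)$, we get
$$
E_\nu=\tfrac12\,\mathbf m^T(C\otimes A)\mathbf m-\mathbf n^T(1\otimes A)\mathbf m,\qquad
\mathbf p=(1\otimes A)\mathbf n-(C\otimes A)\mathbf m,
$$
$$
|\nu|-|\boldsymbol\beta|=\sum_{a,i}a\,(n_a^i\omega_i-m_a^i\alpha_i).
$$
The nonzero terms of (2) have $m_a^i\ge0$ for $a<k$ and $m_k^i\in\mathbb Z$. So (2) is the explicit series denoted $\operatorname{ch}_q\mathbf V_{\boldsymbol\mu}(\boldsymbol\zeta)$ in the theorem of [AKS], and (1) is their $\mathcal K_{\lambda,\boldsymbol\mu}(q)$.

**The range of $a$.** In [AKS], the sum (1) is written using only the variables $m_a^i$ with $a\le k$. This makes no difference: if $\nu$ is decreasing and $|\nu|\in P_k$, every admissible chain has $\beta_{k+1}=0$.

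To see this, suppose $\alpha_i$ occurs in $\beta_a$. For $1\le b\le a$, let $\theta_b$ be the highest root of the connected component of the support of $\beta_b$ that contains $i$. Put $\theta_0=\theta$. Then $\theta_b\le\theta_{b-1}$ and $(\beta_b,\theta_b)\ge1$. The weights $\eta_b=|\nu|-\beta_1-\dots-\beta_b=\pi_b+\sum_{j>b}\nu_j$ are dominant. Hence
$$
0\le(\eta_b,\theta_b)\le(\eta_{b-1},\theta_b)-1\le(\eta_{b-1},\theta_{b-1})-1,
$$
and so $a\le(\eta_0,\theta)\le k$.

**The order.** The sum in [AKS] runs over those $\mu$ whose Young diagram, with at most $r$ rows, is lexicographically at most that of $\lambda$. This includes all $\mu\le\lambda$. Indeed, if $\lambda-\mu=\sum b_i\alpha_i>0$, the $j$-th rows differ by $b_j-b_{j-1}+b_r$, where $b_0=0$. The first nonzero difference is positive. By triangularity, all other terms of their sum are zero.
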